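# Divergence-free curvature tensors need not be variational: Takens' problem for metrics, with sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takens' problem for metrics asks whether every natural, identically divergence-free symmetric 2-tensor is an Euler–Lagrange expression. This was known for tensors of differential order at most three. We show that it is false in every dimension $n\ge2$ and every signature, even for polynomial curvature tensors. In dimensions three and four we find the exact threshold: the statement holds in order four and fails in order five. In every dimension $n\ge4$, the least number of covariant derivatives needed for a polynomial counterexample is exactly $n+2$.

## 1. Introduction

Fix a dimension $n\ge2$ and a signature. Let $J^k$ be the space of $k$-jets of metrics, with coordinates $g_{ab,I}$, $|I|\le k$. A *natural tensor of order $\le k$* is a smooth tensor-valued function on an invariant open subset of $J^k$, equivariant under orientation-preserving changes of coordinates. This is the setting of [3].

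A natural tensor is *polynomial* if it is a linear combination of contractions of $g$, $g^{-1}$, the volume form and the tensors $\nabla^j\mathrm{Riem}$. It is *even* if the volume form is not needed. A natural symmetric tensor $T^{ab}$ is

- *conserved* if $\nabla_aT^{ab}=0$ for every metric;
- *variational* if $\sqrt{|g|}\,T^{ab}$ is locally the Euler–Lagrange expression of some Lagrangian, which need not be natural.

By Noether's second theorem, the metric variation of an invariant action is conserved. The converse question is the metric case of a problem of Takens [14]:

> Is every conserved natural symmetric tensor variational?

It asks whether covariance and the Bianchi identity force the left-hand side of a gravitational field equation to come from an action.

### Previous results

The answer is yes in order two, by Cartan, Vermeil and Weyl in the quasilinear case and by Lovelock [11] and Takens [14] in general. After partial results of Lovelock and Horndeski, Anderson and Pohjanpelto [3] proved it in order three in all dimensions. To my knowledge this is the best previous result for $n\ge3$.

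Deser and Pang [9] treated $n=2$ through order six and presented the general statement as an open conjecture. Deser later gave arguments for an affirmative answer, first for $n=2$ [7] and then in general [8]. Theorem 1 shows that those two claims are false.

### New results

**Theorem 1.** *In every signature there are conserved natural symmetric tensors that are not variational, of the following kinds.*

*(a) For every $n\ge2$, an even polynomial tensor.*

*(b) For every $n\ge4$, an even polynomial tensor of order $\le5$. There is also a polynomial tensor of order $\le 5$ with at most $n+2$ covariant derivatives in each term.*

*(c) For $n=3$, a rational tensor of order $\le5$, defined on a dense open set of jets.*

Give $g_{ab,I}$ the *weight* $\max(|I|-2,0)$. A function has *weight $\le w$* if it is a polynomial in the variables $g_{ab,I}$ with $|I|\ge3$, its monomials have weight $\le w$, and its coefficients are smooth functions on an open subset of $J^2$. A curvature expression with at most $w$ covariant derivatives in each term has weight $\le w$.

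**Theorem 2.** *In every dimension, a conserved natural symmetric tensor of weight $\le n+1$ is variational.*

**Theorem 3.** *If $n\le4$, every conserved natural symmetric tensor of order $\le4$ is variational.*

By Theorem 1, Theorem 2 is sharp for all $n\ge4$, and Theorem 3 is sharp for $n=3,4$. Theorem 3 has no polynomiality hypothesis. I do not decide the case of order four for $n\ge5$, or the least order of a counterexample for $n=2$.

### Method

Giachetta, Mangiarotti and Sardanashvily [10] derive conservation laws for derivative-dependent symmetries from the decomposition
$$\mathcal O^{1,n}_\infty=E_1\oplus d_H\mathcal O^{1,n-1}_\infty$$
in the variational bicomplex. It says that a one-contact form is uniquely a source form plus a total divergence. They apply it to the differential of a Lagrangian.

Our construction is similar: we integrate by parts in the one-contact part of a *non-closed* $(n+1)$-form built from scalar curvature invariants. The resulting source form is still conserved. We compute its failure to be variational using infinitesimal diffeomorphisms that depend on derivatives of the field.

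Using curvature invariants as coordinates is an idea of Bergmann and Komar [5]. The symbol calculus of Section 4 is the Gel'fand–Dikii transform, as used in [4]. The linear independence step there is modelled on the work of Anderson and Pohjanpelto on polynomial systems [2]. For gauge fields, counterexamples to the analogous question were already known [9, 12].

## 2. The Helmholtz operator

Put $\tau=\sqrt{|g|}\,T$. Let $\ell(h)=\frac{d}{ds}\big|_{s=0}\tau(g+sh)$ be its linearization, and put $H=\ell-\ell^*$. For compactly supported symmetric tensors $h,k$,
$$\int k\cdot Hh=\int \big(k\cdot\ell(h)-h\cdot\ell(k)\big).$$
We use the Helmholtz criterion: *$T$ is variational if and only if $H=0$* (see [3, §2] or [13, Ch. 5]). The next identity is also known [3, 9].

**Lemma 4.** *If $T$ is natural and conserved, then $H(\mathcal L_Xg)=0$ for every vector field $X$.*

*Proof.* The claim is local, so take $X$ compactly supported. Naturality gives $\ell(\mathcal L_Xg)=\mathcal L_X\tau$. Conservation gives $\int\tau\cdot\mathcal L_Xg=0$. Differentiating this in the direction $h$ yields
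$$\int\ell(h)\cdot\mathcal L_Xg=-\int\tau\cdot\mathcal L_Xh=\int\mathcal L_X\tau\cdot h.$$
Hence $\ell^*(\mathcal L_Xg)=\mathcal L_X\tau$ as well. ∎

Symbols of differential operators are formed by the substitution $\partial\to\xi$.

## 3. Proof of Theorem 1

### 3.1 The construction

For a natural scalar $u$, let $\dot u$ be its linearization and $\dot u^*$ the formal adjoint with respect to the metric volume form. Naturality gives $\dot u(\mathcal L_Xg)=X(u)$.

Let $f,u_0,\dots,u_n$ be natural scalars. Define $\Theta_i$ by
$$\Theta_i\,\mathrm{vol}=du_0\wedge\dots\wedge du_{i-1}\wedge du_{i+1}\wedge\dots\wedge du_n,$$
and write $\Theta=\Theta_0$. Our tensor is
$$T=\sum_{i=0}^n(-1)^i\,\dot u_i^*(f\Theta_i).\tag{1}$$
It is natural and symmetric, and it is polynomial if $f$ and the $u_i$ are.

Where $\Theta\ne0$, define a vector field $X_h$ by $X_h(u_j)=\dot u_j(h)$ for $1\le j\le n$. For any natural scalar $v$ put
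$$\hat v(h)=\dot v(h)-X_h(v).$$

**Proposition 5.** *The tensor (1) is conserved.*

*Suppose further that $\Theta\neq0$ at some jet, and that $\hat f$ and $\hat u_0$ have orders $\le p$ and $\le q$. Let $\alpha(\xi)$ and $\beta(\xi)$ be their symbols of those orders at that jet, regarded as linear forms in $h$. Then $T$ is not variational if, for some $\xi$, either*

*(i) $p+q$ is odd and $\alpha(\xi),\beta(\xi)$ are both nonzero; or*

*(ii) $\alpha(\xi),\beta(\xi)$ are linearly independent.*

*Proof.* For compactly supported $X$,
$$\int T\cdot\mathcal L_Xg\ \mathrm{vol}=\int f\,\iota_X(du_0\wedge\dots\wedge du_n)=0,$$
because an $(n+1)$-form on the $n$-manifold $M$ vanishes. So $T$ is conserved.

Evaluate the scalars on $g+sh+tk$, and regard $\omega=f\,du_0\wedge\dots\wedge du_n$ as a form in the variables $(s,t,x)$. By (1),
$$\int\tau\cdot h=\int_M\iota_{\partial_s}\omega,\qquad \int\tau\cdot k=\int_M\iota_{\partial_t}\omega.$$
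Cartan's formula and Stokes' theorem give, at $s=t=0$,
$$\int k\cdot Hh=\int_M\iota_{\partial_t}\iota_{\partial_s}(df\wedge du_0\wedge\dots\wedge du_n).$$

Let $h,k$ be supported where $\Theta\ne0$. The restriction of the integrand to $M$ is unchanged if $\partial_s,\partial_t$ are replaced by $\partial_s-X_h$, $\partial_t-X_k$. These vectors annihilate $u_1,\dots,u_n$. Hence
$$\int k\cdot Hh=\int\big(\hat f(h)\,\hat u_0(k)-\hat f(k)\,\hat u_0(h)\big)\Theta\ \mathrm{vol}.$$
The symbol of $H$ of order $p+q$ is therefore
$$\sqrt{|g|}\,\Theta\,\big((-1)^q\alpha(h)\beta(k)-(-1)^p\alpha(k)\beta(h)\big).$$
In case (i) this is a nonzero symmetric product. In case (ii) its two summands are linearly independent. In both cases $H\ne0$. ∎

If the $u_i$ are even and $f=\Theta$, then (1) is even, because $\Theta\Theta_i$ is, up to sign, a determinant of inner products of the $du_j$.

We will use that the linearized scalar curvature $\dot R$ has symbol
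$$\sigma(\xi)h=h_{ab}\xi^a\xi^b-|\xi|^2\operatorname{tr}h,$$
which is a nonzero linear form for every $\xi\ne0$.

### 3.2 All dimensions: part (a)

Take
$$u_j=\Delta^{j-1}R\quad(1\le j\le n),\qquad u_0=\Delta^nR,\qquad f=\Theta.$$
Let $\eta=\mathrm{diag}(\epsilon_1,\dots,\epsilon_n)$, with $\epsilon_a=\pm1$, have the given signature. Consider $g=(1+t\psi)\eta$ with $\psi=\sum_j(x^j)^{2j+1}$. Then
$$u_j=-(n-1)\,t\,\Delta_\eta^j\psi+O(t^2)\qquad(1\le j\le n).$$
At the origin, $d(\Delta_\eta^j\psi)$ is a nonzero multiple of $dx^j$. So $\Theta(0)\ne0$ for small $t\ne0$.

The operator $h\mapsto X_h$ has order $\le2n$. Thus $\hat u_0$ has order $2n+2$, with symbol $|\xi|^{2n}\sigma(\xi)$. Likewise $\hat f$ has order $2n+1$, with symbol
$$\frac{du_1\wedge\dots\wedge du_{n-1}\wedge\xi}{\mathrm{vol}}\ |\xi|^{2n-2}\sigma(\xi).$$
Both symbols are nonzero for generic $\xi$, so Proposition 5(i) applies. ∎

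### 3.3 A test metric

For the rest of this section let $n\ge3$ and $u_j=\operatorname{tr}(\mathrm{Ric}^j)$ for $1\le j\le n$. Consider
$$g=e^{2\varphi}\eta,\qquad \varphi=\sum_{a=1}^n\epsilon_a\Big(\frac a2(x^a)^2+\frac16(x^a)^3\Big).\tag{2}$$
Up to $O(|x|^2)$, its Ricci endomorphism is diagonal, with entries
$$\lambda_a=-(n-2)(a+x^a)-\sum_b(b+x^b).$$
At the origin the $\lambda_a$ are distinct and the $d\lambda_a$ are independent. Since $du_j=j\sum_a\lambda_a^{j-1}d\lambda_a$ there, Vandermonde's formula gives $\Theta(0)\ne0$. All symbols in the rest of this section are taken at the origin.

For a symmetric array $w=(w_{ab})_{a\ne b}$, define a linear form $s_w(\xi)$ on symmetric tensors by
$$s_w(\xi)(e\otimes e)=\sum_{a<b}\epsilon_a\epsilon_b\,w_{ab}\,(\xi_ae_b-\xi_be_a)^2.$$
If all $\xi_a\ne0$, the map $w\mapsto s_w(\xi)$ is injective, as the coefficients of $e_ae_b$ show.

The symbol of the linearized Riemann tensor sends $e\otimes e$ to a fixed nonzero multiple of $(\xi\wedge e)\otimes(\xi\wedge e)$. So pairing the linearized Ricci tensor with $\mathrm{diag}(c_a)$ gives a symbol proportional to $s_w$ with $w_{ab}=c_a+c_b$.

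In particular, the symbol $\sigma_j$ of $\dot u_j$ corresponds to $c_a=j\lambda_a^{j-1}$. The map $(c_a)\mapsto(c_a+c_b)_{a\neq b}$ is injective for $n\ge3$. Hence $\sigma_1(\xi),\dots,\sigma_n(\xi)$ are independent for generic $\xi$.

### 3.4 Dimensions $n\ge4$: part (b)

Let $W$ be the Weyl tensor, and put
$$U=W^{abcd}\mathrm{Ric}_{ac}\mathrm{Ric}_{bd},\qquad V=W^{abcd}(\mathrm{Ric}^2)_{ac}(\mathrm{Ric}^2)_{bd}.$$
Take $u_0=U$, and either $f=\Theta$ or $f=V$.

Each $u_i$ is algebraic in the curvature. So $\dot u_i^*(\phi)$ has the form $\nabla_c\nabla_d(P^{abcd}\phi)+Q^{ab}\phi$, with $P,Q$ algebraic in the curvature. Since $f\Theta_i$ has order $\le3$, the tensor (1) has order $\le5$. For $f=\Theta$ it is even. For $f=V$ each term contains at most $n+2$ covariant derivatives.

The metric (2) is conformally flat, so $U$ and $V$ vanish identically on it. Thus $\hat U=\dot U$ and $\hat V=\dot V$, and only the variation of $W$ contributes to them. Up to nonzero constants, their symbols are $s_w$ and $s_{w'}$, where
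$$w_{ab}=\lambda_a\lambda_b+c_a+c_b,\qquad w'_{ab}=\lambda_a^2\lambda_b^2+c'_a+c'_b.$$
The numbers $c_a,c'_a$ come from the trace terms in $W$.

The two functionals
$$w_{12}+w_{34}-w_{13}-w_{24},\qquad w_{12}+w_{34}-w_{14}-w_{23}$$
annihilate all arrays $c_a+c_b$. On an array $\mu_a\mu_b$ their values are $(\mu_1-\mu_4)(\mu_2-\mu_3)$ and $(\mu_1-\mu_3)(\mu_2-\mu_4)$. The determinant of their values on $w,w'$ is therefore
$$\pm\prod_{1\le a<b\le4}(\lambda_a-\lambda_b)\ne0.$$
So the symbols of $\hat U$ and $\hat V$ are independent for generic $\xi$. Proposition 5(ii) settles the case $f=V$.

For $f=\Theta$, the operator $h\mapsto X_h$ has order two, so $\hat f$ and $\dot\Theta$ have the same third-order symbol. At $\xi=du_1$ this symbol is $\Theta\,\sigma(du_1)\ne0$. It is thus nonzero for generic $\xi$, and Proposition 5(i) applies with $p=3$, $q=2$. ∎

### 3.5 Dimension three: part (c)

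On the dense open set $\Theta\ne0$, let $S=R\,\mathrm{Ric}$, and define scalars $p_j$ by $\operatorname{div}S=\sum_{j=1}^3p_j\,du_j$. They are rational and have order $\le3$. Put
$$T=S+2\sum_{j=1}^3\dot u_j^*(p_j).$$
This tensor has order $\le5$. It is conserved, because
$$\int T\cdot\mathcal L_Xg\ \mathrm{vol}=\int\Big(-2(\operatorname{div}S)(X)+2\sum_jp_jX(u_j)\Big)\mathrm{vol}=0.$$

Let $\pi_j$ be the third-order symbol of $\dot p_j$. The fifth-order symbol of $H$, evaluated on $(h,h)$, is a nonzero multiple of $\sum_j\sigma_j(h)\pi_j(h)$.

We have $\operatorname{div}S=\rho(dR)$, where $\rho=\mathrm{Ric}+\frac12R\,\mathrm{id}$ acts on covectors. Linearizing the definition of the $p_j$ and taking third-order symbols gives
$$\sum_j\pi_j(h)\,du_j+\Big(\sum_jp_j\sigma_j(h)\Big)\xi=\sigma_1(h)\,\rho(\xi).$$
Evaluate this on the vector $Y$ defined by $du_j(Y)=\sigma_j(h)$:
$$\sum_j\sigma_j(h)\pi_j(h)=dR(Y)\,\rho(\xi)(Y)-\rho(dR)(Y)\,\xi(Y).$$

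Use the metric (2) and a generic $\xi$. The $\sigma_j$ are independent, so $Y$ can be prescribed arbitrarily. Neither $dR$ nor $\rho(\xi)$ is a multiple of $\xi$, since $dR\ne0$ and $\rho$ has distinct eigenvalues. Choose $Y\in\ker\xi$ on which neither vanishes. The right-hand side is then nonzero, so $H\ne0$. ∎

## 4. Proof of Theorem 2

A *slot* $j$ is a pair $(\xi_j,h_j)$ consisting of a covector and a symmetric 2-tensor. A polynomial $p(\xi;h)$, linear in $h$, is *gauge invariant* if it vanishes whenever $h=\xi\otimes v+v\otimes\xi$.

**Lemma 6.** *A gauge invariant polynomial has no terms of degree $0$ or $1$ in $\xi$. If it is homogeneous quadratic in $\xi$, then $p(\xi;e\otimes e)$ is invariant under the action of $SL_2$ on the pair $(\xi,e)$.*

*Proof.* Each homogeneous part is gauge invariant. In degree $0$, use that the tensors $\xi\otimes v+v\otimes\xi$ span all symmetric tensors. In degree $1$, the coefficient array $p^{cab}$ is symmetric in $a,b$ and skew in $c,a$, so it vanishes.

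In degree $2$, the polynomial $p(\xi;e\otimes e)$ is fixed by $e\mapsto e+t\xi$ and by $(\xi,e)\mapsto(t\xi,t^{-1}e)$. It is thus a highest weight vector of weight zero in a finite-dimensional $SL_2$-module, and so is invariant. ∎

Let $\partial_j^{(m)}$ denote differentiation on jet space in the constant direction $\delta g_{ab,I}=(h_j)_{ab}(\xi_j)_I$, $|I|=m$. As the slot varies, these directions span all directions of order $m$. For the total derivative $D_c$ we have
$$[\partial_j^{(m)},D_c]=(\xi_j)_c\,\partial_j^{(m-1)}.\tag{3}$$
Put $\partial_j=\sum_{m\ge3}\partial_j^{(m)}$.

Let $H=\sum_IH^ID_I$ be a nonzero operator whose coefficients have finite weight over an open set $O\subset J^2$. Assume that
$$H^*=-H,\qquad H(\mathcal L_Xg)=0\ \text{ for all }X.\tag{4}$$
We extract a leading part of $H$.

- Let $N$ be the least integer such that every $H^I$ has weight $\le N-|I|$.
- Let $\bar H^I$ be the part of $H^I$ of weight exactly $N-|I|$.
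- Let $r$ be the least degree, in the variables of positive weight, that occurs in any $\bar H^I$.
- Let $K^I$ be the part of $\bar H^I$ of degree $r$.

Choose $z\in O$ at which some $K^I$ is a nonzero polynomial. On the subspace $\xi_0+\dots+\xi_{r+1}=0$ define
$$\Phi(0,1;2,\dots,r+1)=\sum_I(\xi_1)_I\ h_0\cdot\big(\partial_2\cdots\partial_{r+1}K^I\big)(z)\,h_1.$$
This is a nonzero polynomial, linear in each $h_j$ and symmetric in the slots $2,\dots,r+1$. It is homogeneous of degree $N+2r$ in $\xi_1,\dots,\xi_{r+1}$. Each monomial has degree at least $3$ in each of $\xi_2,\dots,\xi_{r+1}$.

**Proposition 7.** *We have $r\ge n$ and $N\ge r+4$. If $N=n+4$, then $r=n$, and $\Phi$ is the restriction to $\sum\xi_j=0$ of*
$$\det(\xi_2,\dots,\xi_{n+1})\ \Omega(0,1,\dots,n+1).\tag{5}$$
*Here $\Omega\neq0$ is a polynomial in $n+2$ independent slots. It is alternating in the slots, homogeneous quadratic in each $\xi_j$, and gauge invariant in each slot.*

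*Proof.* **Step 1: antisymmetry.** The part of $D_c$ that raises weight by one and preserves degree is $\sum_{|I|\ge3}g_{Ic}\,\partial/\partial g_I$. Each remaining part either preserves weight or raises degree. Hence $\sum K^ID_I$ is skew-adjoint when only this part of $D_c$ acts on its coefficients.

After applying $\partial_2\cdots\partial_{r+1}$, this part becomes multiplication by $(\xi_2+\dots+\xi_{r+1})_c$. Taking the adjoint therefore exchanges $h_0,h_1$ and replaces $\xi_1$ by $\xi_0$. So
$$\Phi(0,1;\dots)=-\Phi(1,0;\dots).\tag{6}$$

**Step 2: gauge invariance.** In the identity $H(\mathcal L_Xg)=0$, consider the coefficient of the derivatives of $X$ of order $m+1$. Terms with $|I|<m$ do not contribute. A term with $|I|=m+j$, $j\ge1$, contributes weight at most
$$N-m-j+\max(j-2,0)<N-m.$$
The part of weight $N-m$ therefore gives
$$\sum_{|I|=m}\xi_I\bar H^I(\xi\otimes v+v\otimes\xi)=0.$$
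Thus $\Phi$ is gauge invariant in slot $1$, and by (6) also in slot $0$. By Lemma 6, $\bar H^I=0$ for $|I|\le1$, and $\Phi$ vanishes to second order along each of the subspaces $\xi_1=0$ and $\xi_0=0$.

**Step 3: $r\ge n$.** Fix a 2-jet of $g$ at a point, and prescribe the value of $X$ there. We can choose the first and second derivatives of $X$ so that the 1-jet of $\mathcal L_Xg$ vanishes at the point. Indeed, the linear maps $X_{a,b}\mapsto X_{a,b}+X_{b,a}$ and $X_{a,bc}\mapsto X_{a,bc}+X_{b,ac}$ are onto the arrays symmetric in $a,b$.

For $|I|\ge2$, $D_I(\mathcal L_Xg)$ equals $X^cg_{Ic}$ plus terms of weight $\le|I|-2$. The part of weight $N-1$ in $H(\mathcal L_Xg)=0$ therefore gives $\sum_I\bar H^Ig_{Ic}=0$. Take the part of degree $r+1$ and apply $\partial_1\cdots\partial_{r+1}$. We obtain
$$\sum_{j=1}^{r+1}\xi_j\ \Phi(0,j;\text{the other slots})=0.\tag{7}$$
If $r+1\le n$, the covectors in (7) are generically independent, which forces $\Phi=0$. Hence $r\ge n$.

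**Step 4: $N\ge r+4$.** Put $m=r+1$. Regard $\Phi$ as a polynomial in $\xi=(\xi_1,\dots,\xi_m)$, and suppress the $h_j$. Then
$$\Phi(t_1\xi_1,\dots,t_m\xi_m)=t_1^2t_2^3\cdots t_m^3\ q_\xi(t),\tag{8}$$
where $q_\xi(t)$ is a polynomial, homogeneous in $t$ of degree $(N+2r)-(2+3r)=N-r-2$. It is nonzero for generic data.

Since $m>n$, generic covectors satisfy a relation $\sum a_j\xi_j=0$ with all $a_j\ne0$. The point $t=a$ corresponds to $\xi_0=0$. By Step 2, $q_\xi$ vanishes to second order there. Its degree is therefore at least two, so $N\ge r+4$.

**Step 5: the equality case.** Let $N=n+4$. Then $r=n$ and $m=n+1$. For generic $\xi$, the polynomial $q_\xi$ is a quadratic form with $a$ in its radical. Hence
$$q_\xi(t)=Q_\xi\Big(\sum_jt_j\xi_j\Big)$$
for a unique quadratic form $Q_\xi$ on covectors.

Let $\delta_j$ be the determinant of $\xi_1,\dots,\xi_{n+1}$ with $\xi_j$ omitted. Solving $\sum t_j\xi_j=\xi_0$ with $t_1=0$ shows that $\delta_1^2Q_\xi(\xi_0)$ is a polynomial. The same holds for $\delta_2^2Q_\xi(\xi_0)$. Since $\delta_1$ and $\delta_2$ are coprime,
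$$\tilde\Phi:=Q_\xi(\xi_0)$$
is a polynomial in independent covectors $\xi_0,\dots,\xi_{n+1}$. By (8) it is multihomogeneous of degrees $(2,2,3,\dots,3)$, and it restricts to $\Phi$ on $\sum\xi_j=0$.

Generic $n+2$ covectors can be rescaled by nonzero factors so that their sum is zero. So a multihomogeneous polynomial that vanishes on $\sum\xi_j=0$ vanishes identically. It follows that $\tilde\Phi$ satisfies (6), (7), gauge invariance in slot $1$, and symmetry in the slots $2,\dots,n+1$, with no constraint on the covectors.

By (7) and Cramer's rule, there is a rational function $\Omega$ such that
$$\tilde\Phi(0,j;\text{the other slots})=(-1)^{j-1}\delta_j\,\Omega\qquad(1\le j\le n+1).$$
Coprimality shows again that $\Omega$ is a polynomial. It is quadratic in each $\xi_j$. The displayed formula shows that it is alternating in the slots $1,\dots,n+1$, and (6) shows that it is alternating in $0,1$. It is gauge invariant in slot $1$, and hence in every slot. ∎

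**Proof of Theorem 2.** Suppose $\tau$ has weight $\le w$. The coefficient $\partial\tau/\partial g_I$ of $\ell$ has weight $\le w+2-|I|$. A total derivative raises weight by at most one, so the same bound holds for the coefficients of $\ell^*$.

If $H\ne0$, it satisfies (4) by Lemma 4. Proposition 7 then gives
$$n+4\le N\le w+2.\tag{9}$$
Thus $w\ge n+2$. ∎

## 5. Proof of Theorem 3

Let $T$ be conserved and natural, of order $\le4$. We first bound its weight.

Regard $\tau$ as a symmetric bilinear form on covectors, and write $\iota_\xi G=G(\xi,\cdot)$. Conservation reads
$$\mathcal D\tau:=D_b\tau^{ab}+\Gamma^a_{bc}\tau^{bc}=0.$$
Write $Z_j,A_j,B_j$ for $\partial_j^{(2)},\partial_j^{(3)},\partial_j^{(4)}$. These operators commute with each other and with multiplication by $\Gamma$. For sets of slots $P,Q$, let $A_P,B_Q$ be the corresponding products.

Applying $\partial_j^{(5)}$ to $\mathcal D\tau=0$ and using (3) gives
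$$\iota_{\xi_j}B_j\tau=0.\tag{10}$$
Applying $A_PB_Q$, with $P,Q$ disjoint, gives
$$\mathcal D(A_PB_Q\tau)+\sum_{j\in Q}\iota_{\xi_j}A_PA_jB_{Q\setminus j}\tau+\sum_{i\in P}\iota_{\xi_i}Z_iA_{P\setminus i}B_Q\tau=0.\tag{11}$$

Say that *type $(p,q)$ vanishes* if $A_PB_Q\tau=0$ for all choices of slots with $|P|=p$ and $|Q|=q$. It suffices to check this for generic covectors.

**Lemma 8.** *Let $n\le4$. Type $(2s+1,\,n-1-s)$ vanishes for $0\le s\le n-1$. Consequently $\tau$ locally has weight $\le2n-2$.*

*Proof.* By (10), the radical of $B_Q\tau$ contains every $\xi_j$ with $j\in Q$. So type $(0,n)$ vanishes.

We use induction on $s$. Take $|P|=2s$ and $|Q|=n-s$ in (11). The first term and the last sum vanish, by the induction hypothesis or, for $s=0$, by the preceding observation. Hence
$$\sum_{j\in Q}\iota_{\xi_j}G_j=0,\qquad G_j=A_PA_jB_{Q\setminus j}\tau.\tag{12}$$
The radical of $G_j$ contains $\xi_i$ for $i\in Q\setminus j$. Evaluating (12) on $\xi_j$ therefore gives $G_j(\xi_j,\xi_j)=0$. By symmetry in the $A$-slots, $G_j(\xi_i,\xi_i)=0$ for every $i\in P\cup\{j\}$.

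So $G_j$ is a quadratic form on a quotient space of dimension $s+1$, and it vanishes at $2s+1$ generic vectors. There are three cases.

*Case $s\le1$.* Such a form is zero.

*Case $s=n-1$.* Here $Q=\{j\}$, and (12) puts $\xi_j$ in the radical of $G_j$. By symmetry the radical contains $2n-1$ generic covectors, so $G_j=0$.

*Case $n=4$, $s=2$.* Write $Q=\{1,2\}$ and $P=\{3,4,5,6\}$. The conditions just listed, together with (12), form a linear system for $(G_1,G_2)$. Having only the zero solution is a Zariski open condition on the covectors, so one example suffices.

In coordinates $y_0,\dots,y_3$ take
$$\xi_1=(1,0,0,0),\qquad \xi_2=(0,0,0,1),\qquad \xi_i=(1,t_i,t_i^2,t_i^3)\quad(i\in P),$$
with distinct nonzero $t_i$. Five points of a smooth conic determine it. So, as quadratic forms,
$$G_1=a(y_0y_2-y_1^2),\qquad G_2=b(y_1y_3-y_2^2).$$
Now (12) reads $ay_2+by_1=0$, so $a=b=0$. This completes the induction.

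Finally, work on a product neighbourhood that is convex in the third and fourth derivatives. By Taylor's formula, $\tau$ is a polynomial in those variables. A monomial with $q$ fourth-derivative factors has $q\le n-1$, and it has at most $2(n-1-q)$ third-derivative factors. Its weight is at most $2n-2$. ∎

Fix such a neighbourhood, and extend $\tau$ polynomially in the third and fourth derivatives. The identities (4), (10) and (11) are polynomial in those variables, so they persist.

Suppose $H\ne0$. By (9), $n+4\le N\le2n$. This is impossible for $n\le3$, which proves Theorem 3 in those dimensions.

Let $n=4$. Then $N=8$ and $r=4$, and Proposition 7 provides a nonzero alternating polynomial $\Omega(0,\dots,5)$. We show that $\Omega=0$.

**Step 1: a family of quadratic forms.** Put $F=(A_2A_3A_4A_5B_1\tau)(z)$. Then
$$\iota_{\xi_1}F=0,\qquad F(\xi_j,\xi_j)=0\quad(2\le j\le5).\tag{13}$$
The first statement follows from (10).

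For the second, use (11) with $Q=\{1,2\}$ and $P=\{3,4,5\}$. Its first term is zero because type $(3,2)$ vanishes. Evaluate the rest on $\xi_2$. By (10), every term containing $B_2$ drops out, leaving $F(\xi_2,\xi_2)=0$. The other cases follow by symmetry.

We claim further that
$$\xi_3=\xi_1+\xi_2\quad\Longrightarrow\quad\iota_{\xi_2}F=0.\tag{14}$$
Replace $\xi_3$ by $\xi_1+\xi_2+s\zeta$, and call the resulting form $F_s$. By (13),
$$2sF_s(\xi_2,\zeta)+s^2F_s(\zeta,\zeta)=0.$$
Dividing by $s$ and letting $s\to0$ proves (14).

**Step 2: comparison with $\Omega$.** Take $h_j=e_j\otimes e_j$, and let $L_j=\mathrm{span}(\xi_j,e_j)$. By Lemma 6, whether $\Omega$ vanishes depends only on the planes $L_j$.

Set $\xi_0=\xi_1=\xi$. Since $\tau$ has order $\le4$, the fourth-order symbol of $H$ at $\xi$ is $h_0\cdot B_1\tau-h_1\cdot B_0\tau$. For $|I|=4$, the coefficient $H^I$ has weight $\le4$, and $K^I$ is its part quartic in third derivatives. Comparing the terms of degree four in $\xi_1$ in the definition of $\Phi$ and in (5), we get
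$$\det(\xi_2,\xi_3,\xi_4,\xi_5)\ \Omega\big|_{\xi_0=\xi_1=\xi}=F(e_0,e_0)-F'(e_1,e_1).\tag{15}$$
Here $F'$ is defined like $F$, with $h_1$ replaced by $h_0$. It also satisfies (13) and (14).

**Step 3: $\Omega$ vanishes when $L_0\cap L_1\ne0$.** Take $\xi,e_0,e_1$ and the planes $L_2,\dots,L_5$ generic. We are free to choose a basis $(\xi_j,e_j)$ of each $L_j$, $j\ge2$.

Since $L_2\oplus L_3$ is the whole space, we can write $\xi=\xi_3-\xi_2$ with $\xi_2\in L_2$ and $\xi_3\in L_3$. By genericity, $\xi,\xi_2,e_0,e_1$ is a basis, and $L_4,L_5$ are transverse to $\Pi=\mathrm{span}(\xi,\xi_2)$. So we can choose $\xi_4\in L_4$ and $\xi_5\in L_5$ with
$$\xi_4\equiv e_0,\qquad \xi_5\equiv e_1\pmod\Pi.$$
The determinant in (15) is then nonzero.

By (13) and (14), $\Pi$ lies in the radicals of both $F$ and $F'$. Hence
$$F(e_0,e_0)=F(\xi_4,\xi_4)=0,\qquad F'(e_1,e_1)=F'(\xi_5,\xi_5)=0.$$
So $\Omega=0$ for these planes. By continuity, it vanishes whenever $L_0\cap L_1\ne0$.

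**Step 4: conclusion.** Since $\Omega$ is alternating, it vanishes whenever $L_0\cap L_j\ne0$ for some $j\ge1$. Fix $\xi_0$ and $L_1,\dots,L_5$ generic. As a function of $e_0$, $\Omega$ is a quadratic form that vanishes on the five distinct hyperplanes $\mathrm{span}(\xi_0,L_j)$. It is therefore zero.

The tensors $e\otimes e$ span all symmetric tensors, so $\Omega=0$. This contradiction shows that $H=0$, and proves Theorem 3. ∎

## 6. Consequences

Anderson [1] proved that an everywhere smooth, natural, variational tensor is the Euler–Lagrange expression of a natural Lagrangian when $n\not\equiv3\pmod4$; see also [3, §2]. With Theorems 1 and 3, this gives the following.

**Corollary 9.** *In dimension four, every everywhere smooth conserved natural symmetric tensor of order $\le4$ is the metric variation of an invariant action. This is false in order five.*

The last corollary shows that searches among terms with few derivatives, or among dimension-independent formulas, cannot produce a counterexample.

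**Corollary 10.** *(a) Let $T$ be a conserved polynomial symmetric tensor whose terms each contain at most $3n+3$ derivatives of the metric in total, counting two for each curvature factor. Then $T$ is variational. In dimension four, a polynomial counterexample thus needs a term with at least sixteen derivatives.*

*(b) A fixed even polynomial formula that defines a conserved symmetric tensor for Riemannian metrics in all dimensions is variational in all dimensions.*

*Proof.* (a) If each term of $T$ contains at most $d$ derivatives, then each term of $H^I$ contains at most $d-|I|$. Suppose $H\ne0$. A monomial of $K^I$ contains at least $N-|I|+2r$ derivatives. Proposition 7 gives $d\ge N+2r\ge3n+4$.

(b) Theorem 2 applies in all sufficiently large dimensions. For a smaller dimension, take the product of the given metric with a flat torus, and use variations pulled back from the first factor. The identity $\int k\cdot Hh=0$ on the product then reduces to the same identity on the first factor. ∎
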